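\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{The commensurability problem for tubular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tubular group is the fundamental group of a finite graph of groups with vertex groups $\Z^2$ and edge groups $\Z$. We give an algorithm that decides whether two tubular groups are abstractly commensurable. The groups may contain Baumslag--Solitar subgroups and need not be residually finite.
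\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of \emph{tubular groups}, the fundamental groups of finite connected graphs of groups in which every vertex group is $\Z^2$ and every edge group is $\Z$. We want to determine when two of them are \emph{commensurable}, that is, have isomorphic subgroups of finite index.

The class is a varied one. It contains the right-angled Artin groups defined by trees, Gersten's free-by-cyclic group that is not CAT(0) \cite{gersten}, Wise's non-Hopfian automatic group \cite{wise}, and the groups of Brady and Bridson whose isoperimetric exponents are dense in $[2,\infty)$ \cite{BB}. Every Baumslag--Solitar group embeds in a tubular group.

Cashen \cite{cashen} found an algorithm that decides quasi-isometry of tubular groups, provided the edge groups rationally span each vertex group. Commensurability classifications have been obtained for particular families. Casals-Ruiz, Kazachkov and Zakharov treated the right-angled Artin groups defined by trees of diameter four \cite{CKZ1} and by paths \cite{CKZ2}. Recently Tao \cite{tao} treated the tubular groups with one vertex and one loop. Our main result covers the whole class.

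\begin{theorem}\label{main1}
There is an algorithm which, given two finite connected graphs of groups with vertex groups $\Z^2$ and edge groups $\Z$, decides whether their fundamental groups are commensurable.
\end{theorem}

If two finitely presented groups are commensurable then an exhaustive search will eventually confirm it. The difficulty is to recognize that they are not. We do this by means of an explicit criterion, whose terms are explained in Definitions \ref{saturateddef}, \ref{scaledef} and \ref{balanceddef}. Proposition \ref{saturate} and Theorem \ref{criterion} together give the following.

\begin{theorem}\label{main2}
Every non-abelian tubular group has a saturated subgroup of finite index, which can be computed. Two saturated tubular groups are commensurable if and only if they admit a coloring that is balanced for some scale.
\end{theorem}

Here a coloring is a partition of a finite set, read off from the two graphs of groups. For a given coloring, the existence of a suitable scale amounts to the solvability in positive rationals of a finite system of linear equations.

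\subsection*{Methods}
The criterion resembles Leighton's theorem \cite{leighton}, in which a common finite cover of two graphs is built from a common equitable partition. Three further issues arise for tubular groups.

The first is that an edge group cannot always be unwrapped in a finite cover. We compute the primes at which unwrapping is bounded, and pass to a subgroup where it has been exhausted. Related analyses of finite covers are due to Levitt \cite{levitt} for generalized Baumslag--Solitar groups and to Hoda, Wise and Woodhouse \cite{HWW} for tubular groups.

The second is that the splitting is not canonical, since edges can slide over one another. We therefore record only the conjugacy classes of the edge generators, their multiplicities, and finitely many power relations among these classes and the elements of the vertex groups. In a cover with many redundant edges, no further information is needed.

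The third is that a commensuration can stretch edge groups by rational factors which vary from place to place and have no evident bound on their complexity. These factors satisfy nonlinear equations. Linear equations were used to obstruct commensurability in \cite{CKZ1,CKZ2}. To obtain linear conditions that are also sufficient, we associate a finite Markov chain to a commensuration and replace the stretch factors by quantities derived from its stationary measure.

Sections \ref{prelimsec} and \ref{coversec} introduce the invariants and describe their behavior in finite covers. The criterion is stated in Section \ref{critsec}, where Theorem \ref{main1} is deduced from it. Its necessity and sufficiency are proved in Sections \ref{necsec} and \ref{sufsec}. The last two sections contain examples and questions.

\section{Preliminaries}\label{prelimsec}

Each tubular group $G$ comes with a graph of groups, whose Bass--Serre tree we denote by $T$. Subgroups of finite index are given the induced splitting. We assume that the graph has at least one edge; otherwise $G=\Z^2$.

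\subsection{Slopes and cylinders}
The vertex groups will be called \emph{tori}. A \emph{slope} of a torus $V$ is a maximal cyclic subgroup of $V$ that contains an incident edge group. The index of the edge group in the slope is the \emph{label} of that end of the edge. For $u,u'\in V$ the number $\abs{\det(u,u')}$ is computed in any basis of $V$.

Each edge joins two slopes, possibly equal. This defines a finite graph whose vertices are the slopes, and its components are the \emph{cylinders} of $G$ (cf.\ \cite{GL}). Let $E(c)\geq 1$ be the number of edges in the cylinder $c$.

A \emph{fiber element} is an element of $G$ with a non-trivial power that fixes an edge of $T$. Fiber elements are elliptic, and those in a given torus are the non-trivial elements of its slopes. By considering paths in fixed subtrees one sees that two elements of tori are conjugate in $G$ exactly when they are joined by a chain of identifications across edges. In particular every fiber element belongs to a well defined cylinder, and two fiber elements belong to the same cylinder exactly when they have conjugate non-trivial powers.

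\begin{lemma}\label{conjlemma}
One can decide whether two non-trivial elements of slopes are conjugate in $G$.
\end{lemma}

\begin{proof}
Write the elements as positive powers of generators of slopes. Form a commutative monoid with a generator for each of the two generators of each slope, and a generator for each prime dividing a label or one of the two exponents. Whenever an edge identifies $u^m$ with $v^n$, where $u,v$ generate slopes and $m,n>0$, impose the relations $mu=nv$ and $mu^{-1}=nv^{-1}$. Here $m$ and $n$ are written as products of primes. Chains of identifications correspond to derivations in this monoid, and the word problem for finitely presented commutative monoids is uniformly decidable (see \cite{MM}).
\end{proof}

A cylinder $c$ is \emph{rigid} if it contains a slope of a torus having at least three slopes. In that case we set
\[
t_0(c)=\frac{E(c)}{B(c)},\qquad
B(c)=\sum\frac{\abs{\det(u',u'')}}{\abs{\det(u,u')}\,\abs{\det(u,u'')}} .
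\]
The sum is over all slopes $\langle u\rangle$ in $c$ and all unordered pairs of further slopes $\langle u'\rangle,\langle u''\rangle$ of the torus containing $u$.

\subsection{Edge classes and frames}
An \emph{edge class} is the conjugacy class of a generator of an edge group. For an edge class $y$, let $c(y)$ be its cylinder. Let $e(y)$ be the number of pairs consisting of an unoriented edge of the graph of groups and a generator of its group that lies in $y$.

A torus is \emph{inessential} if it has only one slope and the generators of that slope lie in edge classes. All other tori are \emph{essential}. A \emph{frame} is a tuple $f=(u_1,\dotsc,u_s)$ in an essential torus, consisting of one generator from each of its $s$ slopes. Signed permutations act on frames by reordering and inverting the entries. We write $c_i(f)$ for the cylinder of $u_i$, and $c(f)=c_1(f)$. If $s\geq2$ we put $\Delta(f)=\abs{\det(u_1,u_2)}$.

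An \emph{item} is a frame or an edge class. There are finitely many items. The \emph{leading class} of a frame is the conjugacy class $[u_1]$, and that of an edge class is the class itself. If the item $a$ has leading class $[x]$ and $m$ is a non-zero integer, we define
\[
m\cdot a=[x^m]\quad\text{if $[x^m]$ is an edge class.}
\]
Otherwise $m\cdot a$ is undefined. All of these data are computable, by Lemma \ref{conjlemma}.

\begin{proposition}\label{invariance}
An isomorphism between tubular groups induces bijections between their cylinders, their edge classes, the conjugacy classes of their essential tori, and their frames. These bijections respect $c_i$, $e$, $E$, $\Delta$, rigidity, $t_0$, signed permutations, and the partial maps $a\mapsto m\cdot a$.
\end{proposition}

\begin{proof}
We describe the data without reference to the splitting. First, $g\neq1$ is a fiber element if and only if the commensurator of $\langle g\rangle$ contains a non-abelian free group. Indeed, an element fixing an edge is central in the amalgam $\Z^2*_{\Z}\Z^2$ generated by the stabilizers of its endpoints. If $g$ is elliptic but is not a fiber element, then the commensurator fixes the unique fixed vertex of $g$. If $g$ is hyperbolic then the commensurator acts on its axis with cyclic kernel, and so is solvable.

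Two commuting fiber elements that generate $\Z^2$ fix a unique common vertex, whose stabilizer is their centralizer. The conjugates of the tori with at least two slopes are exactly these centralizers.

Next, split each torus with one slope as an HNN extension of that slope, obtaining a cocompact $G$--tree $\widehat T$. Its elliptic subgroups are the subgroups of the centralizers just described, together with the subgroups of cyclic groups generated by fiber elements. This family depends only on $G$. By Forester's theorem \cite[Theorem 1.1]{F1}, cocompact $G$--trees with the same elliptic subgroups are related by finitely many elementary collapses and expansions. Such a move removes or adds one edge orbit and one vertex orbit, having the same stabilizers. Thus, for a cyclic subgroup $C$, the number of edge orbits of $\widehat T$ with stabilizer conjugate to $C$, minus the number of such vertex orbits, depends only on $G$. Each cyclic vertex cancels its own loop in this count, so the result is the number of original edges with group conjugate to $C$. This determines the edge classes and $e$, and hence also $E$.

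Finally, suppose $u$ generates the only slope of an essential torus $V$. Then $u$ fixes no edge of $T$, so its centralizer is $V$ and its roots lie in $V$. It follows that the conjugates of such tori are the centralizers of those fiber elements that are not proper powers, lie in no edge class, and lie in no conjugate of a torus with two or more slopes. The remaining data are defined in terms of essential tori, fiber elements, and $e$.
\end{proof}

\section{Finite covers}\label{coversec}

Realize $G$ as the fundamental group of a graph of spaces made of tori and annuli \cite{SW}. To construct a finite cover, or equivalently a finite $G$--set, it suffices to choose a finite $V$--set for each torus $V$, and for each edge a length-preserving pairing between the orbits of the edge group at its two ends. If $\Lambda<V$ has finite index and $\Lambda\cap\langle u\rangle=\langle u^k\rangle$, then all orbits of $u^m$ on $V/\Lambda$ have length $k/\gcd(k,m)$.

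\subsection{Frozen primes}
Write $v_p$ for the $p$--adic valuation. A prime $p$ is \emph{frozen} for the cylinder $c$ if, for a fiber element $x$ of $c$, the order of $x$ in finite quotients of $G$ has bounded $p$--adic valuation. This does not depend on $x$. Let $S_c$ be the set of frozen primes. These sets are preserved by isomorphisms. They are also preserved on passing to a subgroup of finite index, as one sees by taking normal cores. An \emph{$S$--number} is a non-zero integer whose prime factors all lie in $S$.

\begin{definition}\label{saturateddef}
The tubular group $G$ is \emph{saturated} if, for each cylinder $c$, all labels in $c$ are $S_c$--numbers, and the generators of the slopes in $c$ have order prime to $S_c$ in every finite quotient of $G$.
\end{definition}

\begin{proposition}\label{saturate}
The sets $S_c$ are finite and computable, and one can compute a saturated subgroup of finite index in $G$.
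\end{proposition}

\begin{proof}
Choose a generator $u$ of each slope, and fix a prime $p$. A finite quotient of $G$ determines the vector $(d_u)$ of $p$--adic valuations of the orders of these generators. Let $D_p$ be the set of all such vectors. We claim that it consists of the non-negative integer solutions of the following conditions.
\begin{enumerate}
\item[(i)] If an edge identifies $u^m$ with $(u')^{m'}$, then
\[\max(d_u-v_p(m),0)=\max(d_{u'}-v_p(m'),0).\]
\item[(ii)] In each torus with at least two slopes, the number
\[\min_{u'\neq u}\bigl(d_u+d_{u'}+v_p(\det(u,u'))\bigr)\]
is the same for all $u$.
\end{enumerate}
Condition (ii) says that each $u^{p^{d_u}}$ is primitive in the $\Z_{(p)}$--lattice that these elements span. For a finite quotient with kernel $H$ they are primitive in $(V\cap H)\otimes\Z_{(p)}$, so (ii) holds. Condition (i) holds because conjugate elements have the same order.

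Conversely, given a solution, let $\Lambda_V<V$ be generated by the elements $u^{p^{d_u}}$ and all $p^R$th powers, with $R$ large. By (ii), $\Lambda_V\cap\langle u\rangle=\langle u^{p^{d_u}}\rangle$. For each $V$ take copies of $V/\Lambda_V$, so that the resulting sets all have the same size. By (i) they can be assembled into a $G$--set, on which $u$ has order $p^{d_u}$. This proves the claim.

If $p$ divides no label and none of the determinants in (ii), then $D_p$ contains all constant vectors, and $p$ is nowhere frozen. Finitely many primes remain. For each of them, (i) and (ii) define $D_p$ in Presburger arithmetic, which is decidable. So we can determine which coordinates are bounded on $D_p$, and their maxima. This gives the sets $S_c$.

Now search for a finite quotient in which, for each remaining prime, the bounded coordinates attain their maxima and the unbounded ones exceed the valuations of all labels. One exists, since we may take products of quotients. Let $H$ be its kernel. If $u$ has order $k$ in $G/H$, the slopes of $H$ above $\langle u\rangle$ are generated by conjugates of $u^k$, and a label $m$ becomes $m/\gcd(k,m)$. The new labels involve only frozen primes. If a conjugate of $u^k$ had order divisible by a frozen prime in a finite quotient of $H$, the normal core of the kernel would contradict maximality. Thus $H$ is saturated.
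\end{proof}

\subsection{Local degrees}

\begin{lemma}\label{degrees}
Let $G$ be saturated and let $H<G$ have index $N$. There is a map $\rho$ from the items and cylinders of $H$ onto those of $G$ that commutes with the maps $c_i$, with signed permutations, and with $a\mapsto m\cdot a$. In particular, $m\cdot\tilde a$ is defined if and only if $m\cdot\rho\tilde a$ is. There are also positive integers $\mu(\tilde a)$, $\mu(\tilde c)$ and $k(\tilde c)$, the last one prime to $S_{\tilde c}$, with the following properties.
\begin{enumerate}
\item The sum of $\mu$ over each fiber of $\rho$ is $N$.
\item Let $\varphi$ be one of the maps $a\mapsto m\cdot a$, $c$, or $c_i$. If $\rho\tilde b=\varphi(a)$ then
\[\sum_{\rho\tilde a=a,\ \varphi(\tilde a)=\tilde b}\mu(\tilde a)=\mu(\tilde b).\]
\item Up to conjugation, a frame $\tilde f$ above the frame $(u_i)$ of $V$ has entries $u_i^{k(c_i(\tilde f))}$, and its torus has index $\mu(\tilde f)$ in $V$.
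\item If $\tilde c$ lies above $c$, and $\tilde y$ is an edge class in $\tilde c$ above $y$, then
\[
e(\tilde y)=\frac{\mu(\tilde y)}{k(\tilde c)}\,e(y),\qquad
E(\tilde c)=\frac{\mu(\tilde c)}{k(\tilde c)}\,E(c).
\]
Moreover $\tilde c$ is rigid if and only if $c$ is, and then $t_0(\tilde c)=k(\tilde c)\,t_0(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a cylinder $c$ and put $S=S_c$. Let $x$ be a fiber element of $c$ and let $k>0$ be prime to $S$. Since the labels are $S$--numbers, any edge of $T$ fixed by $x^k$ and adjacent to a fixed vertex of $x$ is fixed by $x$. Hence $x$ and $x^k$ fix the same subtree. As the vertex groups are free abelian, $x$ is the only $k$th root of $x^k$, and the two elements have the same centralizer.

Call $x$ \emph{reduced} if it is conjugate to $u^m$, where $u$ generates a slope and $m$ is an $S$--number. Crossing an edge preserves this form, so a reduced element has this form in every vertex stabilizer containing it. Suppose reduced elements $x,x'$ satisfy $x^k=(x')^{k'}$, with $k,k'$ positive and prime to $S$. Then they fix the same subtree, and comparing exponents gives $k=k'$ and $x=x'$. Consequently, reduced elements with a common non-trivial power satisfy $x^m=(x')^{m'}$ for some $S$--numbers $m,m'$. By saturation they have the same orbits on $\Omega=G/H$, and these orbits have lengths prime to $S$.

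The cylinders of $H$ above $c$ correspond to the orbits on $\Omega$ of the commensurator of $\langle x\rangle$, for a reduced element $x$ of $c$. Let $\mu(\tilde c)$ be the size of the orbit. By the previous paragraph, all $x$--orbits within it have a common length, which we call $k(\tilde c)$.

The tori of $H$ above $V$ correspond to the orbits of $V$, and for their frames we again let $\mu$ be the size of the orbit. If $x$ generates an edge group, the edges above it correspond to the $x$--orbits. An orbit of length $k$ contributes the generator $x^k$ of the corresponding point stabilizer. By the first two paragraphs, the edge classes of $H$ above $[x]$ therefore correspond to the orbits of the centralizer $C_G(x)$, and no edge class of $H$ lies above two different edge classes of $G$. Once more let $\mu$ be the size of the orbit.

Let $x$ be reduced, with an orbit of length $k$ through a given point. Any commensurable edge generator $z$ has the same orbit, and $x^{km}=z^k$ if and only if $x^m=z$. This proves the assertion about $m\cdot\tilde a$. The case $m=1$ shows that a torus of $H$ is essential exactly when the torus below it is.

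Statements (1) and (3) and the formulas for $e$ and $E$ are now immediate. Statement (2) holds because the orbits of a group are partitioned by those of a subgroup. The relevant inclusions are $V<C_G(u^m)$, $C_G(x)<C_G(x^m)$, and those of these groups in the commensurator. Finally, by (3), on passing to a torus of index $n$ each term of $B(c)$ is multiplied by $n/k(\tilde c)^2$. Hence $B(\tilde c)=B(c)\mu(\tilde c)/k(\tilde c)^2$, which gives the formula for $t_0$.
\end{proof}

\section{The criterion}\label{critsec}

Let $G$ and $G'$ be saturated. Items and cylinders are now taken from the disjoint union of those of the two groups. Let $\M$ be the finite set consisting of $1$, the labels of both groups, and the negatives of these numbers.

\begin{definition}\label{scaledef}
A \emph{scale} assigns a positive rational number $t(c)$ to each cylinder, with $t(c)=t_0(c)$ when $c$ is rigid, and a positive rational number $r(V)$ to each essential torus with one slope. It determines a \emph{weight} for each item:
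\[
w(a)=t(c(a))\cdot
\begin{cases}
e(a)&\text{if $a$ is an edge class,}\\
r(V)&\text{if $a$ is a frame of length $1$ in $V$,}\\
t(c_2(a))/\Delta(a)&\text{if $a$ is a frame of length at least $2$.}
\end{cases}
\]
\end{definition}

The \emph{shape} of a frame $f=(u_1,\dotsc,u_s)$ in $V$ consists of its length $s$ and, when $s\geq3$, the space of linear relations among the vectors $u_i/t_0(c_i(f))$ of $V\otimes\Q$.

\begin{definition}\label{balanceddef}
A \emph{coloring} is a partition of the items into \emph{colors}, each consisting either of edge classes or of frames of a single shape. It is \emph{balanced} for a given scale if the following hold.
\begin{enumerate}
\item[(C1)] Some color contains items of both $G$ and $G'$.
\item[(C2)] If two frames have the same color, so do their images under any signed permutation.
\item[(C3)] If $a$ and $b$ have the same color, then $c(a)$ and $c(b)$ have the same frozen primes, and both or neither are rigid. If both are rigid then $t_0(c(a))$ and $t_0(c(b))$ have the same valuation at each frozen prime.
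\item[(C4)] Let $K$ be a color and let $m\in\M$. If $m\cdot a$ is defined for some $a\in K$, then it is defined for all $a\in K$, its values lie in a single color $L$, and
\[
g_{K,m}(y)=\sum_{a\in K,\ m\cdot a=y}\frac{w(a)}{w(y)}
\]
is a constant function of $y\in L$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{criterion}
Saturated tubular groups $G$ and $G'$ are commensurable if and only if some coloring is balanced for some scale.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main1} from Theorem \ref{criterion}]
A tubular group with an edge contains a non-abelian free group, so the case where one graph has no edges is trivial. Otherwise use Proposition \ref{saturate} to replace both groups by saturated ones and to find the frozen primes. There are finitely many colorings. For each of them, all conditions other than the constancy of $g_{K,m}$ are independent of the scale and can be checked directly.

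If $m\cdot a=y$ then $c(a)=c(y)$, so the factor $t(c(a))$ cancels from $w(a)/w(y)$. Each value $g_{K,m}(y)$ is therefore an affine function of the unknowns $t$ and $r$, with computable rational coefficients. It remains to decide whether a finite system of rational linear equations has a positive rational solution, and linear programming does this.
\end{proof}

\section{From commensurations to colorings}\label{necsec}

In this section we prove the ``only if'' direction of Theorem \ref{criterion}. Suppose that $H$ embeds in $G$ and $G'$ with indices $N$ and $N'$. By Proposition \ref{invariance}, the two induced splittings of $H$ have the same items and cylinders; we mark these with a tilde. Lemma \ref{degrees} provides $\rho,\mu,k$ for the first embedding and $\rho',\mu',k'$ for the second. Formulas will be written for $G$, and their counterparts for $G'$ are obtained by exchanging primed and unprimed symbols.

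\subsection{The coloring}
Take the equivalence relation on items generated by $\rho\tilde a\sim\rho'\tilde a$. Define colors of cylinders in the same way. By parts (3) and (4) of Lemma \ref{degrees}, the maps $\rho$ and $\rho'$ preserve shapes, so we have a coloring. The same lemma gives (C1), (C2), (C3), and all of (C4) except the constancy of $g_{K,m}$. For (C3), note that $k(\tilde c)t_0(\rho\tilde c)=k'(\tilde c)t_0(\rho'\tilde c)$ and that $k,k'$ are prime to the frozen primes.

\subsection{The scale}
On each color, of items or of cylinders, define a Markov chain that alternates between $G$ and $G'$:
\[
P(a,a')=\frac1N\sum_{\rho\tilde a=a,\ \rho'\tilde a=a'}\mu(\tilde a),\qquad
P(a',a)=\frac1{N'}\sum_{\rho\tilde a=a,\ \rho'\tilde a=a'}\mu'(\tilde a).
\]
These two numbers vanish together, so the chain is irreducible. Let $\pi$ be its stationary measure, normalized to have mass $1$ on each of the two sides. It is positive and rational.

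By Lemma \ref{degrees}(2), the maps $a\mapsto m\cdot a$ carry the transition probabilities on one color to those on another. Signed permutations do so as well. By uniqueness of the stationary measure, all of these maps push $\pi$ forward to $\pi$.

For a cylinder $\tilde c$ of $H$ put
\[
\nu(\tilde c)=\pi(\rho\tilde c)\mu(\tilde c)/N,\qquad
\nu'(\tilde c)=\pi(\rho'\tilde c)\mu'(\tilde c)/N'.
\]
Stationarity says that
\begin{equation}\label{stationary}
\sum_{\rho\tilde c=c}\nu'(\tilde c)=\pi(c),\qquad
\sum_{\rho'\tilde c=c'}\nu(\tilde c)=\pi(c').
\end{equation}
Define
\[
t(c)=\theta(c)\,\frac{\pi(c)}{N E(c)},
\]
where $\theta$ is constant on each color of cylinders. On non-rigid colors take $\theta=1$. On a rigid color we have $t_0(c)E(c)\mu(\tilde c)=t_0(\tilde c)E(\tilde c)$, so the measure $Nt_0(c)E(c)$ satisfies detailed balance for $P$. It is thus proportional to $\pi$, and we choose $\theta$ so that $t=t_0$.

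Finally, choose $r$ so that $w(f)=\pi(f)/N$ for each frame $f$ of length one. This is possible because the two frames of such a torus have the same value of $\pi$.

\subsection{Verification of (C4)}
Fix $K,m,L$ as in (C4), write $g=g_{K,m}$, and let $\widetilde K=\rho^{-1}(K)=(\rho')^{-1}(K)$. For an edge class $y$ in the cylinder $c$, and a frame $f$ of length two with cylinders $c,d$, define
\[
\varepsilon(y)=\frac{e(y)}{E(c)},\qquad W(f)=\frac1{\Delta(f)E(c)E(d)}.
\]
On $H$ these quantities do not depend on the embedding. Lemma \ref{degrees} gives
\begin{equation}\label{transform}
\varepsilon(\tilde y)=\varepsilon(y)\frac{\mu(\tilde y)}{\mu(\tilde c)},\qquad
W(\tilde f)=W(f)\frac{\mu(\tilde f)}{\mu(\tilde c)\mu(\tilde d)}.
\end{equation}
There are three cases.

\smallskip
\emph{Case 1: $K$ consists of edge classes, or of frames of length at least three.}
Here $w(a)/w(y)$ equals $e(a)/e(y)$ or $t_0(c_2(a))/(\Delta(a)e(y))$. These expressions also make sense in $H$. By Lemma \ref{degrees}, their value at $(\tilde a,\tilde y)$ is $\mu(\tilde a)/\mu(\tilde y)$ times their value at $(\rho\tilde a,\rho\tilde y)$. Summing over the $\tilde a\in\widetilde K$ with $m\cdot\tilde a=\tilde y$ therefore gives $g(\rho\tilde y)$. By symmetry it also gives $g(\rho'\tilde y)$. Hence $g$ is constant on $L$.

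\smallskip
\emph{Case 2: $K$ consists of frames of length one.}
The measure $\omega(y)=\varepsilon(y)\pi(c(y))$ on $L$ is stationary. Indeed, for $y'$ in the cylinder $c'$ of $G'$, equations \eqref{transform} and \eqref{stationary} and Lemma \ref{degrees}(2) give
\[
\sum_y\omega(y)P(y,y')
=\sum_{\rho'\tilde y=y'}\varepsilon(\tilde y)\,\nu(c(\tilde y))
=\varepsilon(y')\sum_{\rho'\tilde c=c'}\nu(\tilde c)
=\omega(y').
\]
So $\omega$ is proportional to $\pi$ on $L$. Since $\pi$ pushes forward from $K$ to $L$, we have $g(y)=\pi(y)/(\theta(c(y))\,\omega(y))$, which is constant.

\smallskip
\emph{Case 3: $K$ consists of frames of length two.}
The value $\theta(c_2(f))$ is the same for all $f\in K$. Dividing $g$ by this constant, we may write
\[
g(y)=\frac1{N\varepsilon(y)}\sum_{f\in K,\ m\cdot f=y}W(f)\,\pi(c_2(f)).
\]
Apply \eqref{transform} and Lemma \ref{degrees}(2) to the embedding in $G'$. For every $\tilde y$ above $L$ we get
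\[
g(\rho'\tilde y)=\frac1{\varepsilon(\tilde y)}
\sum_{\tilde f\in\widetilde K,\ m\cdot\tilde f=\tilde y}W(\tilde f)\,\nu'(c_2(\tilde f)).
\]
Now fix $y$ in $G$, multiply by $\mu(\tilde y)/N$, and sum over $\rho\tilde y=y$. Using the same two facts for the embedding in $G$, we obtain
\begin{align*}
\sum_{y'}P(y,y')g(y')
&=\frac1{N\varepsilon(y)}\sum_{f\in K,\ m\cdot f=y}W(f)
\sum_{\rho\tilde f=f}\frac{\mu(\tilde f)}{\mu(c_2(\tilde f))}\,\nu'(c_2(\tilde f))\\
&=\frac1{N\varepsilon(y)}\sum_{f\in K,\ m\cdot f=y}W(f)
\sum_{\rho\tilde d=c_2(f)}\nu'(\tilde d).
\end{align*}
By \eqref{stationary} this equals $g(y)$. The same holds with the groups exchanged, so $g$ is harmonic for a finite irreducible chain. It is constant by the maximum principle.

Thus the coloring is balanced. \qed

\section{From colorings to commensurations}\label{sufsec}

Now suppose that a scale and a balanced coloring are given. We will build finite covers $X$ and $X'$ of the two graphs of spaces, possibly disconnected, and show that they are homotopy equivalent. A pair of corresponding components then gives isomorphic subgroups of finite index.

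\subsection{Probabilities}
For a color $K$, let $w(K)$ and $w'(K)$ be the total weights of its items in $G$ and in $G'$ respectively.

\begin{lemma}\label{masses}
There is a positive rational $\lambda$ with $w(K)=\lambda w'(K)$ for all colors $K$. In particular every color meets both groups. For $a\in K$ let $\pi(a)$ be $w(a)/w(K)$ or $w(a)/w'(K)$, according as $a$ belongs to $G$ or $G'$. Then $\pi$ is invariant under signed permutations, and in the situation of \textup{(C4)} the map $a\mapsto m\cdot a$ pushes $\pi|_K$ forward to $\pi|_L$.
\end{lemma}

\begin{proof}
A signed permutation multiplies the weight of a frame by a factor depending only on the permutation and the shape. In (C4), the pair $(w(K),w'(K))$ is a positive multiple of $(w(L),w'(L))$. Because the graph of groups is connected, any two items of the same group are linked by signed permutations and relations $y=m\cdot a$ with $m\in\M$. Together with (C1), this gives $\lambda$. The assertions about $\pi$ follow from the first sentence and (C4) by normalizing.
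\end{proof}

Consider the pairs of cylinders $(c,c')=(c(a),c(a'))$, where $a$ in $G$ and $a'$ in $G'$ have the same color. In a finite quotient of $G$, saturation implies that all slope generators in $c$ have the same order $k_c$, which is prime to $S_c$. We can make $k_c$ divisible by any prescribed integer prime to $S_c$. By (C3), we may thus choose the quotient so that
\[
\kappa_{c,c'}=k_c\,t(c)/t(c')
\]
is at least $1$ for all our pairs, and is an integer prime to $S_c$ for the rigid ones.

For each pair choose a rational probability distribution $p_{c,c'}$ with mean $\kappa_{c,c'}$, supported on finitely many positive integers prime to $S_c$. For a rigid pair take a point mass. For the others one can use $1$ and a large prime. Let
\[
p^*_{c,c'}(j)=j\,p_{c,c'}(j)/\kappa_{c,c'},
\]
which is also a probability distribution. Subscripts will be dropped when they are clear. Let $N$ be a positive integer, divisible enough to make all counts below integral, and put $N'=\lambda N$.

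An \emph{admissible tag} is a triple $\xi=(y,y',j)$, where $y$ and $y'$ are edge classes of $G$ and $G'$ of the same color and $j$ is in the support of $p_{c(y),c(y')}$. Set
\[
\mu(\xi)=N\pi(y')p(j),\qquad \mu'(\xi)=N'\pi(y)p^*(j).
\]
With $c=c(y)$, $c'=c(y')$, and $L$ the color of $y$, we have
\begin{equation}\label{edgecount}
\frac{e(y)\mu(\xi)}{k_c}
=\frac{N\,e(y)e(y')\,t(c')\,p(j)}{k_c\,w'(L)}
=\frac{e(y')\mu'(\xi)}{j}.
\end{equation}

\subsection{The tori}
Let $f=(u_i)$ and $f'=(u_i')$ be frames of the same color, in tori $V$ of $G$ and $V'$ of $G'$. Take one such pair from each orbit under simultaneous signed permutations. Let $c_i,c_i'$ be their cylinders, and choose $j_i$ in the support of $p_{c_i,c_i'}$ for each $i$.

We claim that there are a finite index subgroup $\Lambda<V$ and an embedding $\iota\colon\Lambda\to V'$ such that each $h_i=u_i^{k_{c_i}}$ is primitive in $\Lambda$, $\iota(h_i)=(u_i')^{j_i}$, and
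\begin{equation}\label{indexratio}
\frac{[V':\iota\Lambda]}{[V:\Lambda]}=\frac{w(f)}{w(f')}\prod_i\frac{j_i}{\kappa_{c_i,c_i'}}.
\end{equation}
If the frames have length $s\geq2$, let $\Lambda$ be generated by the $h_i$. These elements are primitive in the intersection of $V$ with the kernel of our finite quotient, and hence in $\Lambda$. For $s=2$ they form a basis, so $\iota$ exists. For $s\geq3$ all the cylinders are rigid. Equality of shapes then gives a linear isomorphism taking $u_i/t(c_i)$ to $u_i'/t(c_i')$, and we let $\iota$ be its restriction. In both cases the left side of \eqref{indexratio} is $j_1j_2\Delta(f')/(k_{c_1}k_{c_2}\Delta(f))$, which equals the right side. If $s=1$, choose bases $(u_1,b)$ of $V$ and $(u_1',b')$ of $V'$. Put $\Lambda=\langle h_1,b^\alpha\rangle$ and $\iota(b^\alpha)=(b')^\beta$, with positive integers $\alpha,\beta$ chosen to satisfy \eqref{indexratio}.

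For each choice of $f,f',(j_i)$ take
\[
\frac{N\pi(f')\prod_i p(j_i)}{[V:\Lambda]}
\]
tori with group $\Lambda$. They will be part of both $X$ and $X'$. Their total degree over $V$ is $N\pi(f')\prod_i p(j_i)$. By \eqref{indexratio}, their total degree over $V'$ is $N'\pi(f)\prod_i p^*(j_i)$. For $m\neq0$, give the element $h_i^m$ of such a torus the \emph{tag} $([u_i^m],[(u_i')^m],j_i)$.

Next let $V$ be an inessential torus of $G$, with slope $\langle u\rangle$ in the cylinder $c$. For each admissible tag $\xi=([u],[z'],j)$, add to $X$ one torus of degree $\mu(\xi)$ over $V$ in which $h=u^{k_c}$ is primitive. Give $h^m$ the tag $([u^m],[(z')^m],j)$. Similarly, for each inessential torus of $G'$ with slope $\langle u'\rangle$ and each admissible tag $\xi=([z],[u'],j)$, add to $X'$ one torus of degree $\mu'(\xi)$ in which $(u')^j$ is primitive, and tag its powers in the same way.

Every torus of $G$ is now covered with total degree $N$, and every torus of $G'$ with total degree $N'$. Note that if two elements have the same tag then so do their $m$th powers.

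\subsection{The edges}
Let $z$ generate an edge group of $G$, with class $y$ and cylinder $c$. At one end of the edge, write $z=u^m\in V$, where $u$ generates a slope and $m\in\M$. Since $m$ is prime to $k_c$, a torus of degree $n$ over $V$ carries $n/k_c$ lifts of this end. Each lift has degree $k_c$ and is attached along $z^{k_c}$. The tag of this element is admissible, by (C4).

By Lemma \ref{masses}, the tori over $V$ in which this tag is a given $\xi=(y,y',j)$ have total degree $\mu(\xi)$. Thus there are $\mu(\xi)/k_c$ lifts with tag $\xi$ at each end of the edge, and any tag-preserving pairing produces a cover. In the same way, each end of an edge of $G'$ with generator in $y'$ has $\mu'(\xi)/j$ lifts with tag $\xi$, all of degree $j$.

Before pairing, choose a large prime $\ell$ that is nowhere frozen, and replace the group of every torus in $X$ and $X'$ by its subgroup of $\ell$th powers. Transfer the tags using the isomorphism $h\mapsto h^\ell$. The number of tori is unchanged, while the number of lifts of each end at each torus is multiplied by $\ell$, as are their degrees.

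If $\ell$ is large enough, we can pair the lifts as follows. For each edge downstairs and each tag, first join every torus carrying that tag at one end to every torus carrying it at the other end, by one edge. Call these edges \emph{basic}. Then pair the remaining lifts arbitrarily, preserving tags. This completes $X$ and $X'$.

The number of basic edges is independent of $\ell$. By \eqref{edgecount}, for each admissible tag $\xi$ the two spaces have the same number of edge generators with tag $\xi$, and this number is a positive multiple of $\ell$.

\subsection{The homotopy equivalence}
We first give the two spaces the same vertex spaces. Regard each inessential torus as a circle, representing its slope, with one annulus attached as a loop. For each such circle of $X'$, add a copy to $X$, together with an annulus joining its generator to an element of $X$ with the same tag. Such an element exists because every admissible tag occurs on an edge of $X$. This adds a mapping cylinder and does not change the homotopy type. Enlarge $X'$ in the same way, and declare the connecting annuli basic.

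The vertex spaces now agree, including their tags. Each circle has contributed one annulus to each space, with the same tags. So the numbers of edges with any given tags still agree.

\begin{lemma}\label{connect}
In either space, two elements with the same admissible tag are joined by a chain of identifications across basic edges.
\end{lemma}

\begin{proof}
We argue in $X$; the other case is the same. Let the tag be $(y,y',j)$, and fix an end of an edge of $G$ with a generator $z\in y$. An element on an added circle can be moved across its connecting annulus. So consider an element of the original cover with this tag. It has the form $x^{\ell k_c}$, where $x\in y$ lies in a torus of $G$.

There is a chain of identifications in $G$ from $x$ to $z$. Every torus of $X$ meets a basic lift of each incident end, so the chain lifts to a chain across basic edges. Tags are preserved along it. It terminates at $z^{\ell k_c}$, in a torus carrying the tag $(y,y',j)$ at our fixed end. All such tori are joined by basic lifts of the fixed edge to a common torus at its other end.
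\end{proof}

Changing the attaching curve of an annulus by a homotopy in the rest of the space preserves the homotopy type. By Lemma \ref{connect}, we may therefore move both ends of any non-basic edge of $X$ to any elements with the same tag. For $\ell$ large there are enough non-basic edges of each tag to move some of them into the positions of all the basic edges of $X'$.

Keep these edges fixed. By Lemma \ref{connect} for $X'$, every other edge can now be moved anywhere consistent with its tag. Since the numbers agree, we can move them into the positions of the remaining edges of $X'$. Thus $X\simeq X'$, and the proof of Theorem \ref{criterion} is complete. \qed

\section{Examples}

The first two examples recover known results and illustrate different parts of the criterion.

\begin{example}
The right-angled Artin group of a path with $n\geq3$ edges is a chain of $n$ tori. It is saturated, with no frozen primes, and has $n-1$ cylinders with one edge each. Compare $n=3$ with $n=4$, using one color for all edge classes and one for all frames. Condition (C4) asks that the sum of $t$ over the neighbors of a cylinder be constant. The scales $(1,1)$ and $(\frac12,1,\frac12)$ achieve this, so the two groups are commensurable, as was shown by Casals-Ruiz, Kazachkov and Zakharov (see \cite{CKZ1,CKZ2}).
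\end{example}

\begin{example}
For $n\geq2$ let
\[B_n=\langle\,a,b,g\mid [a,b]=1,\ gag^{-1}=a^n\,\rangle.\]
The frozen primes are those dividing $n$, and $B_n$ is saturated. Its only items are $[a]$ and $[a^{-1}]$, and $m\cdot[a]$ is defined exactly when $\abs m$ is a power of $n$. By (C1) and (C4), if $B_n$ and $B_{n'}$ are commensurable then each of $n,n'$ is a power of the other, so $n=n'$. Since $B_n$ has index two in $BS(2,2n)$, this is a case of \cite[Lemma 7.2]{CKZ3}. Forester \cite{F2} gave another proof of that lemma using his depth profile invariant.
\end{example}

\begin{example}
For $n\geq1$ let
\[W_n=\langle\,a,b,g,h\mid [a,b]=1,\ gag^{-1}=(ab)^n,\ hbh^{-1}=(ab)^n\,\rangle.\]
The group $W_2$ is the non-Hopfian group of \cite{wise}. For a prime $p$ dividing $n$, conditions (i) and (ii) in the proof of Proposition \ref{saturate} give
\[d_{ab}\leq d_a=d_b=\max(d_{ab}-v_p(n),0),\]
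so all three vanish. Hence $W_n$ is saturated. For a frame $f$, the class $m\cdot f$ is defined only if $\abs m\in\{1,n\}$, and $n\cdot(ab,a,b)$ is defined. If $n>n'$, then by (C4) the color of this frame contains no item of $W_{n'}$, contrary to Lemma \ref{masses}. The groups $W_n$ are therefore pairwise incommensurable.
\end{example}

\section{Questions}

Our algorithm passes to a subgroup of finite index and then examines every coloring. We have not tried to make it efficient.

\begin{question}
What is the computational complexity of the commensurability problem for tubular groups?
\end{question}

Rank two is used in two essential ways. It provides the canonical value $t_0$ on rigid cylinders, and it makes (C4) linear in the scale. With vertex groups of higher rank, the natural analogue of a frame weight is a product of three or more values of $t$.

\begin{question}
Is commensurability decidable for finite graphs of finitely generated free abelian groups with infinite cyclic edge groups?
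\end{question}

\end{document}
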